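\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\ga{\gamma}
\def\dbar{\overline{\partial}}


\begin{document}

\title{Non-extendable holomorphic functions and the Levi problem in nonseparable Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every pseudoconvex domain $G$ in a complex Hilbert space, of arbitrary
dimension, is the domain of existence of a holomorphic function. The same holds in
$\ell_p(\Gamma)$ for every set $\Gamma$ and $1\le p<\infty$. More generally, we settle the Levi
problem and the Cartan--Thullen problem in all Banach spaces with an uncountable symmetric basis:
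each has a positive answer if and only if the space is contained in $\ell_p(\Gamma)$ for some
finite $p$. In that case the non-extendable functions on $G$, together with zero, contain a dense
free algebra of the largest possible dimension.
\end{abstract}

\section{Introduction}

In \cite{Ber}, Bernal-Gonz\'alez investigated the linear structure of the family of holomorphic
functions that cannot be continued beyond a given domain. In infinite dimension his results, like
the earlier ones of Alves \cite{Alv}, rest on two assumptions: the space is separable, and one
non-extendable function is already available. This paper deals with the question behind the second
assumption, in spaces where the first one fails. Which domains carry a non-extendable function?

Let us fix the terminology. A {\it domain} in a complex Banach space $E$ is a nonempty connected
open set $G$, and $H(G)$ is the algebra of holomorphic functions on $G$, with the compact-open
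topology. The domain under study is always assumed to be different from $E$. Call a pair of
domains $(G_1,G_2)$ {\it admissible} if $G_2\subset G\cap G_1$ and $G_1\not\subset G$. A function
$f\in H(G)$ {\it extends} along this pair if some $\widetilde f\in H(G_1)$ agrees with $f$ on
$G_2$. We write $H_e(G)$ for the set of functions that extend along no admissible pair, and $G$ is
a {\it domain of existence} if $H_e(G)\ne\emptyset$. It is a {\it domain of holomorphy} if there
is no admissible pair along which all members of $H(G)$ extend. It is {\it holomorphically convex}
if the $H(G)$-hull of each compact subset has positive distance from $E\setminus G$, and it is
{\it pseudoconvex} if $-\log{\rm dist}(\cdot,E\setminus G)$ is plurisubharmonic on $G$. In every
Banach space (see \cite[Sections 11 and 37]{Muj}),
\begin{equation}\label{chain}
\begin{gathered}
\hbox{domain of existence}\ \Longrightarrow\ \hbox{domain of holomorphy}\\
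\Longrightarrow\ \hbox{holomorphically convex}\ \Longrightarrow\ \hbox{pseudoconvex}.
\end{gathered}
\end{equation}
In $\C^N$ the four properties coincide, by the theorems of Cartan--Thullen and of Oka, Bremermann
and Norguet. The {\it Levi problem} in $E$ asks whether pseudoconvex domains are domains of
holomorphy or, in its strong form, domains of existence. The {\it Cartan--Thullen problem} asks
whether the first implication in \eqref{chain} can be reversed.

Gruman \cite{Gru} solved the Levi problem in separable Hilbert spaces, Gruman and Kiselman
\cite{GK} in Banach spaces with a Schauder basis, and Noverraz \cite{Nov} in separable spaces with
the bounded approximation property; see also \cite{Sch,Din}. The domination theorems of Lempert
\cite{Lem} and Patyi \cite{Pat} are later refinements, again for separable spaces. Without
separability the classical results are negative. Hirschowitz \cite{Hir} found a domain of
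holomorphy that is not a domain of existence, and in 1974 Josefson \cite{Jos} gave a counterexample
to the Levi problem in $c_0(\Gamma)$, with $\Gamma$ uncountable. To the best of our knowledge, the
case of nonseparable Hilbert spaces has remained open, and no nonseparable Banach space was known
in which the Levi problem has a positive solution.

We solve the problem, in its strong form, in all Hilbert spaces and in all spaces $\ell_p(\Gamma)$
with $1\le p<\infty$. We also determine exactly which spaces with an uncountable symmetric basis
behave like these and which behave like $c_0(\Gamma)$.

Section 2 collects the notions on bases and lineability that we need, together with the known
results. Section 3 contains the solution of the Levi problem (Theorem \ref{main} and Corollary
\ref{hilbert}), the dichotomy just mentioned (Theorem \ref{dichotomy}), and the algebraic structure
of $H_e(G)$ (Theorem \ref{algebra}).

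\section{Bases, lineability and known results}

Let $\Gamma$ be an infinite set. A family $(e_\ga)_{\ga\in\Gamma}$ of unit vectors is an
{\it unconditional basis} of $E$ if every $x\in E$ has a unique unconditionally convergent
expansion $x=\sum x_\ga e_\ga$. After an equivalent renorming we may and shall assume that
$\|y\|\le\|x\|$ whenever $|y_\ga|\le|x_\ga|$ for all $\ga$. We put $|x|_\infty=\sup|x_\ga|$ and
$x_A=\sum_{\ga\in A}x_\ga e_\ga$. The cardinality of a set $F$ is denoted by $|F|$. For finite
$F\subset\Gamma$ we identify ${\rm span}\{e_\ga:\ga\in F\}$ with $\C^F$. Let
$$
\la_l=\sup\Big\{\Big\|\sum_{\ga\in F}e_\ga\Big\|:\ |F|=l\Big\}\qquad(l\ge1).
$$
Following \cite{KT}, the basis is called {\it democratic} if there is $\Delta\ge1$ such that
$\|\sum_{\ga\in F}e_\ga\|\ge\la_{|F|}/\Delta$ for all finite nonempty $F$. Every {\it symmetric}
basis, that is, every unconditional basis for which the norm is invariant under permutations of
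the coordinates, is democratic. Orthonormal bases and the unit vector bases of $\ell_p(\Gamma)$
and $c_0(\Gamma)$ are examples.

The sequence $(\la_l)$ is nondecreasing and subadditive. Hence, if the basis is democratic and
$x_j^*$ denotes the $j$-th largest of the numbers $|x_\ga|$, then
\begin{equation}\label{lambda}
1\le\la_l\le l,\qquad \la_l\le\frac{2l}{j}\,\la_j\quad(j\le l),\qquad
x_j^*\le\frac{\Delta\|x\|}{\la_j}.
\end{equation}
We write $E\subset\ell_p(\Gamma)$ if $\sum|x_\ga|^p<\infty$ for all $x\in E$. The inclusion is
then bounded, by the closed graph theorem, and it persists when $p$ is increased.

Let $\kappa$ be a cardinal. A set $M\subset H(G)$ is {\it $\kappa$-lineable} if $M\cup\{0\}$
contains a vector space of dimension $\kappa$, and {\it maximal dense-lineable} if $M\cup\{0\}$
contains a dense vector space whose dimension equals that of $H(G)$. It is {\it densely strongly
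$\kappa$-algebrable} if $M\cup\{0\}$ contains a dense algebra generated by $\kappa$ algebraically
independent functions.

For a domain of existence $G$ in a separable Banach space, Alves \cite{Alv} proved that $H_e(G)$
is $\mathfrak c$-lineable and that $H_e(G)\cup\{0\}$ contains an infinitely generated algebra.
Bernal-Gonz\'alez \cite{Ber} obtained maximal dense-lineability when, in addition, a translate of
$G$ is balanced. He also proved dense strong $\mathfrak c$-algebrability for planar domains, and
asked about dense algebrability in separable Banach spaces.

We shall use that an open set is pseudoconvex if and only if all its finite dimensional sections
are \cite[Section 37]{Muj}. In particular, the distance in the definition may be taken in any
equivalent norm. Our other tools are the two classical $L^2$ theorems below. Let
$d\mu=\pi^{-l}e^{-|z|^2}dV$ be the Gaussian probability measure on $\C^l$, where $|z|$ is the
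Euclidean norm, and put $|\sum\alpha_id\bar z_i|^2=\sum|\alpha_i|^2$.

\begin{theorem}\label{L2}
Let $U\subset\C^l$ be open and pseudoconvex, and let $\varphi$ be plurisubharmonic on $U$ and not
identically $-\infty$ on any component. Write $\|u\|_\varphi^2=\int_U|u|^2e^{-\varphi}d\mu$.
\begin{enumerate}
\item[\rm (a)] If $\alpha$ is a $\dbar$-closed $(0,1)$-form with $\|\alpha\|_\varphi<\infty$,
then there is $u$ with $\dbar u=\alpha$ and $\|u\|_\varphi\le2\|\alpha\|_\varphi$.
\item[\rm (b)] If $b\in U$ and $\varphi(b)>-\infty$, then there is $h\in H(U)$ with $h(b)=1$ and
$\|h\|_\varphi\le C_0^{\,l}e^{-\varphi(b)/2}$. Here $C_0\ge1$ is an absolute constant.
\end{enumerate}
\end{theorem}

Part (a) is H\"ormander's theorem \cite{Hor} for the weight $\varphi+|z|^2$. Part (b) comes from
the Ohsawa--Takegoshi theorem \cite{OT}. That theorem extends $L^2$ holomorphic functions from a
hyperplane $\{z_i=b_i\}$, for any plurisubharmonic weight and with an absolute constant, at the
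price of a factor $(1+|z_i-b_i|^2)^{-2}$ in the integral of the extension. Apply it $l$ times,
starting from the point $b$ and the plurisubharmonic weight $\varphi+|z|^2-|z-b|^2$, and use
$e^{-t}\le2(1+t)^{-2}$ for $t\ge0$.

\section{Main results}

Throughout this section $E$ is a complex Banach space with a democratic unconditional basis
$(e_\ga)_{\ga\in\Gamma}$, and $B(a,r)$ is the open ball with center $a$ and radius $r$. Given a
domain $G$, we put
$$
d(x)=\min\{1,{\rm dist}(x,E\setminus G)\}\qquad(x\in E).
$$
We denote by $\mathcal Q$ the set of finitely supported points of $G$ with coordinates in
$\Q+i\Q$. It is dense in $G$ and has cardinality $|\Gamma|$. For $a\in\mathcal Q$, let
$\mathcal B_a$ be the algebra of those $g\in H(G)$ that are bounded on $B(a,r)$ for every
$r<d(a)$. We shall detect non-extendability by the following standard criterion.

\begin{lemma}\label{criterion}
If $g\in H(G)$ belongs to no $\mathcal B_a$, $a\in\mathcal Q$, then $g\in H_e(G)$.
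\end{lemma}

\begin{proof}
Suppose that $\widetilde g$ extends $g$ along $(G_1,G_2)$. Then $\widetilde g=g$ on the component
$V$ of $G\cap G_1$ that contains $G_2$. Since $G_1$ is connected and $V\ne G_1$, there is
$\xi\in G_1\cap\partial V$, and necessarily $\xi\notin G$. Choose $\eta>0$ such that
$\widetilde g$ is defined and bounded on $B(\xi,2\eta)$, and take
$a\in\mathcal Q\cap V\cap B(\xi,\eta)$. Then $d(a)<\eta$, so
$B(a,d(a))\subset V\cap B(\xi,2\eta)$. Thus $g\in\mathcal B_a$, a contradiction.
\end{proof}

Here is our principal result.

\begin{theorem}\label{main}
Assume that $E\subset\ell_p(\Gamma)$ for some $p<\infty$, and let $G\subset E$ be a pseudoconvex
domain. Then there is $f\in H(G)$ that is unbounded on $\{x:\|x-a\|\le d(a)/2\}$ for every
$a\in\mathcal Q$. In particular, $G$ is the domain of existence of $f$.
\end{theorem}

As in \cite{GK}, the function is built on finite dimensional sections by solving
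$\dbar$-equations. However, when $\Gamma$ is uncountable no sequence of such sections is dense, so
we work on all coordinate sections simultaneously, by induction on their dimension. Each section
contributes a correction term. This term vanishes to order at least $p$ in each of its variables,
which will make the uncountable sum of the terms convergent. In dimension $l$ it also vanishes to
total order about $l^2$, which will absorb the constants that depend on the dimension.

We need some notation and three lemmas. We keep the hypotheses of the theorem and take $p$ to be
a positive integer. For a finite nonempty set $F\subset\Gamma$ with $|F|=l$, let $G_F=G\cap\C^F$.
This is a pseudoconvex open subset of $\C^F$, possibly empty or disconnected. Let $P_F$ be the
open unit polydisc of $\C^F$. The set
$$
V_F=P_F+B(0,\la_l)
$$
is the open unit ball of an equivalent norm on $E$. Define $r_F(x)$ as the minimum of $1/\la_l$
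and the distance from $x$ to $E\setminus G$ in this norm. Thus $r_F=0$ outside $G$ and, for
$0<r\le1/\la_l$, we have $r\le r_F(x)$ if and only if $x+rV_F\subset G$. The function $-\log r_F$
is plurisubharmonic on $G$, and $r_F$ is $1$-Lipschitz on $\C^F$ for the norm $|\cdot|_\infty$.
Since $B(0,\la_l)\subset V_F\subset B(0,2\la_l)$,
\begin{equation}\label{rd}
\frac{d(x)}{2\la_l}\le r_F(x)\le\frac{d(x)}{\la_l}\le1.
\end{equation}

Let $\chi:[0,\infty]\to[0,1]$ be equal to $1$ on $[0,1/2]$, equal to $0$ on $[1,\infty]$, and
affine on $[1/2,1]$. For finite nonempty $A\subset\Gamma$ and $x\in G$, set
$$
c_A(x)=\chi\left(\frac{|x-x_A|_\infty}{r_A(x_A)}\right).
$$
The numerator and the denominator never vanish together, and $c_A=1$ on $G_A$.

\begin{lemma}\label{cutoff}
Let $\emptyset\ne A\subset F$, with $F$ finite, and let $x\in G_F$.
\begin{enumerate}
\item[\rm (a)] Either $c_A$ vanishes in a neighborhood of $x$ in $G_F$, or $x_A\in G_A$ and
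$r_A(x_A)\ge r_F(x)$.
\item[\rm (b)] The function $c_A$ is locally Lipschitz on $G_F$, and $|\dbar c_A|\le4/r_F$ almost
everywhere.
\item[\rm (c)] If $J\subset F\setminus A$ and $|x_\ga|<r_F(x)/2$ for all $\ga\in J$, then
$x_{F\setminus J}\in G$ and $c_A(x_{F\setminus J})=c_A(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=|x-x_A|_\infty$, $t=r_A(x_A)$ and $r=r_F(x)$. If $s<r$, then
$x_A+rV_A\subset x+rV_F\subset G$. As $r\le1/\la_{|F|}\le1/\la_{|A|}$, this gives $r\le t$. So in
all cases
\begin{equation}\label{key}
r\le\max\{s,t\}.
\end{equation}
If $s>t$, then $c_A$ vanishes near $x$; otherwise $r\le t$. This is (a). The functions $s$ and $t$
are $1$-Lipschitz on $\C^F$ for the Euclidean norm. Where $t/2\le s\le t$, the gradient of $c_A$
is at most $2(1/t+s/t^2)\le4/r$, and elsewhere $c_A$ is locally constant. This proves (b).

In (c) we have $x_{F\setminus J}\in x+rV_F\subset G$. Replacing $x$ by $x_{F\setminus J}$ does not
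change $t$. If it changes $s$, then it lowers $s$, and $s<r/2$. By \eqref{key} this forces
$s<t/2$, so both values of $c_A$ equal $1$.
\end{proof}

Next we introduce the weights. For $|F|=l$, put
$$
D_l=p(1+2+\cdots+l),\qquad W_F(x)=\max_\tau\prod_{\ga\in F}|x_\ga|^{p\,\tau(\ga)},
$$
where $\tau$ runs over the bijections $F\to\{1,\dots,l\}$. The function $W_F$ is homogeneous of
degree $D_l$. Set
$$
w_F=\frac{r_F^{\,D_l+l}}{W_F},\qquad \|u\|_F^2=\int_{G_F}|u|^2w_F^2\,d\mu .
$$
Since $-2\log w_F$ is plurisubharmonic on $G_F$, Theorem \ref{L2} applies to this norm. Let
$K=100C_0$. Below, a product $c_A(x)\rho_A(x_A)$ is understood to be $0$ when $x_A\notin G$.

\begin{lemma}\label{construction}
There are locally Lipschitz functions $\rho_F:G_F\to\C$, indexed by the finite nonempty sets
$F\subset\Gamma$, with the following properties.
\begin{enumerate}
\item[\rm (a)] The function $f_F(x)=\sum_{\emptyset\ne A\subset F}c_A(x)\rho_A(x_A)$ is
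holomorphic on $G_F$.
\item[\rm (b)] $\|\rho_F\|_F+\|\dbar\rho_F\|_F\le K^{D_l}$, where $l=|F|$.
\item[\rm (c)] For each $a\in\mathcal Q$ there are sets $F$ of arbitrarily large finite
cardinality and points $b\in G_F$ such that $\|b-a\|\le d(a)/2$ and $|f_F(b)|\ge|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first assign a point $a^F\in\C^F$ to each $F$. Fix a linear order on $\Gamma$ with no largest
element. Choose $q^l\in(\Q+i\Q)^l$, $l\ge1$, so that every finite tuple of numbers in $\Q+i\Q$,
completed with zeros, equals $q^l$ for infinitely many $l$. For $F=\{\ga_1<\cdots<\ga_l\}$, put
$a^F=\sum_iq^l_ie_{\ga_i}$. Then each $a\in\mathcal Q$ equals $a^F$ for sets $F$ of arbitrarily
large cardinality.

We proceed by induction on $l=|F|$, with the convention $f_\emptyset=0$. Suppose that $\rho_A$ has
been constructed whenever $|A|<l$. We may assume that $G_F\ne\emptyset$. By Lemma \ref{cutoff},
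$$
\sigma(x)=\sum_{\emptyset\ne A\subsetneq F}c_A(x)\rho_A(x_A)
$$
is locally Lipschitz on $G_F$; it is $0$ if $l=1$. The main point is to estimate $\dbar\sigma$.

For $T\subset F$, consider the open set
$$
O_T=\{x\in G_F:\ |x_\ga|<r_F(x)/2\ \hbox{ for all }\ga\in T\}.
$$
If $x\in O_T$ and $\emptyset\ne J\subset T$, Lemma \ref{cutoff}(c) shows that the terms of
$\sigma(x)$ with $A\cap J=\emptyset$ add up to $f_{F\setminus J}(x_{F\setminus J})$. By inclusion
and exclusion,
\begin{equation}\label{incl}
\sum_{\substack{\emptyset\ne A\subset F\\ T\not\subset A}}c_A(x)\rho_A(x_A)
=\sum_{\emptyset\ne J\subset T}(-1)^{|J|+1}f_{F\setminus J}(x_{F\setminus J})\qquad(x\in O_T).
\end{equation}
The right-hand side is holomorphic on $O_T$. Given $x\in G_F$, we use this with
$T=\{\ga\in F:|x_\ga|<r_F(x)/2\}$. It follows that, for almost every $x$, the form $\dbar\sigma(x)$
is the sum of the forms $\dbar(c_A\rho_A)(x)$ over those nonempty $A\subsetneq F$ for which
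\begin{equation}\label{active}
|x_\ga|\ge r_F(x)/2\quad(\ga\in F\setminus A)\qquad\hbox{and}\qquad r_A(x_A)\ge r_F(x).
\end{equation}
The second condition may be imposed because of Lemma \ref{cutoff}(a).

Let $A$ satisfy \eqref{active}, and put $j=|A|$. Assigning the exponents $p(j+1),\dots,pl$ to the
elements of $F\setminus A$, we get
$$
W_F(x)\ge W_A(x_A)\,(r_F(x)/2)^{D_l-D_j}.
$$
Since $r_F(x)\le r_A(x_A)\le1$ and $l-1\ge j$, we deduce that
$$
\frac{w_F(x)}{r_F(x)}\le2^{D_l-D_j}\,\frac{r_F(x)^{D_j+l-1}}{W_A(x_A)}\le2^{D_l-D_j}w_A(x_A).
$$
Together with Lemma \ref{cutoff}(b), this yields
$$
|\dbar(c_A\rho_A)(x)|\,w_F(x)\le4\cdot2^{D_l-D_j}
\big(|\rho_A(x_A)|+|\dbar\rho_A(x_A)|\big)\,w_A(x_A).
$$
Now $\mu$ is a product of probability measures, there are fewer than $2^l$ sets $A$, and
$D_l-D_j\ge l$. Hence the induction hypothesis gives
$$
\|\dbar\sigma\|_F\le4\sum_{\emptyset\ne A\subsetneq F}2^{D_l-D_{|A|}}K^{D_{|A|}}
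\le4\,(4/K)^lK^{D_l}.
$$
By Theorem \ref{L2}(a), there is $u$ with $\dbar u=-\dbar\sigma$ and
$\|u\|_F\le2\|\dbar\sigma\|_F$. After a change on a null set, $\sigma+u$ is holomorphic, and so
$u$ is locally Lipschitz.

If $a^F\notin G$, put $\rho_F=u$. Otherwise let $a=a^F$ and $r=r_F(a)$. Choose $b\in\C^F$ with
$|b_\ga-a_\ga|=r/2$ and $|b_\ga|\ge r/2$ for all $\ga\in F$. Then $b\in G_F$, and
$\|b-a\|\le\la_lr/2\le d(a)/2$ by \eqref{rd}. Moreover $r_F(b)\le\min\{1,3r/2\}$ and
$W_F(b)\ge(r/2)^{D_l}$, so $w_F(b)\le3^{D_l}$. Theorem \ref{L2}(b) provides $h\in H(G_F)$ with
$h(b)=1$ and $\|h\|_F\le C_0^{\,l}3^{D_l}$. Put $\rho_F=u\pm lh$, choosing the sign so that
$|\sigma(b)+\rho_F(b)|\ge l$.

In both cases $f_F=\sigma+\rho_F$ is holomorphic, and
\begin{align*}
\|\rho_F\|_F+\|\dbar\rho_F\|_F&\le3\|\dbar\sigma\|_F+l\,C_0^{\,l}3^{D_l}\\
&\le\big[12(4/K)^l+(6C_0/K)^{D_l}\big]K^{D_l}\le K^{D_l}.
\end{align*}
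This completes the induction. Property (c) follows from the choice of the points $a^F$.
\end{proof}

For $\ga\in A$, the function $W_A$ is locally $O(|x_\ga|)$, and $|x_\ga|^{-2}$ is not locally
integrable along $\{x_\ga=0\}$. As $\rho_A$ is continuous and $\|\rho_A\|_A<\infty$, it follows
that $\rho_A$ vanishes wherever one of its variables does. Therefore $f_F=f_{F'}$ on $G_{F'}$ if
$F'\subset F$, and the functions $f_F$ define a single function $f$ on the set of finitely
supported points of $G$. We now estimate its growth in terms of the size of the support.

\begin{lemma}\label{growth}
Let $C_1=64e^3K\Delta$. Given $R\ge1$ and $0<\delta\le1$, there is $l_0$ such that
$$
|f(x)|\le(C_1R/\delta)^{D_l}
$$
whenever $|F|=l\ge l_0$, $x\in G_F$, $\|x\|\le R$ and $d(x)\ge\delta$.
\end{lemma}

\begin{proof}
Let $\eta=\delta/(4\la_l)$ and $\Pi=x+\eta P_F$. By \eqref{rd}, $r_F(x)\ge2\eta$. Thus
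$\Pi\subset G_F$, and every $z\in\Pi$ satisfies $r_F(z)\ge\eta$ and $\|z\|\le2R$.

Fix $z\in\Pi$ and $A\subset F$ with $|A|=j\ge1$. By \eqref{lambda}, for $i\le j$ the $i$-th
largest coordinate of $z_A$ has modulus at most $(4R\Delta/\la_j)(j/i)$. The exponents in $W_A$
are at most $pj$, and $\prod_{i\le j}(j/i)\le e^j$. Since $pj^2\le2D_j$, we obtain
$$
W_A(z_A)\le(4R\Delta/\la_j)^{D_j}e^{pj^2}\le(4e^2R\Delta/\la_j)^{D_j}.
$$
If $c_A(z)\ne0$, then $r_A(z_A)\ge\eta$ by Lemma \ref{cutoff}(a), and so
$$
\frac1{w_A(z_A)}\le\eta^{-j}\left(\frac{16e^2R\Delta}{\delta}\,\frac{\la_l}{\la_j}\right)^{D_j}
\le\eta^{-l}\left(\frac{32e^3R\Delta}{\delta}\right)^{D_l}.
$$
Here we have used $\la_l/\la_j\le2l/j$ and $(l/j)^{D_j}\le e^{lD_j/j}\le e^{D_l}$. Summing over
$A$ and applying Lemma \ref{construction}(b), we find
$$
\Big(\int_\Pi|f_F|^2d\mu\Big)^{1/2}\le2^l\eta^{-l}\left(\frac{C_1R}{2\delta}\right)^{D_l}.
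$$
The density of $\mu$ is at least $\pi^{-l}e^{-4R^2l}$ on $\Pi$, and $\Pi$ has volume
$\pi^l\eta^{2l}$. The mean value inequality gives
$$
|f(x)|\le\big(2e^{2R^2}\eta^{-2}\big)^l\left(\frac{C_1R}{2\delta}\right)^{D_l}.
$$
As $\eta\ge\delta/(4l)$ and $D_l\ge l^2/2$, the first factor is at most $2^{D_l}$ once $l$ exceeds
a number depending only on $R$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that each point $x^0\in G$ has a neighborhood carrying a holomorphic function that agrees
with $f$ at the finitely supported points. By density, these functions then fit together to give a
member of $H(G)$, and Lemmas \ref{construction}(c) and \ref{criterion} finish the proof.

Put
$$
\delta=\frac{d(x^0)}5,\qquad R=\|x^0\|+1,\qquad L=\frac{C_1R}{\delta},\qquad
\ve=\frac{\delta}{2L}.
$$
Having fixed $\ve$, choose a finite nonempty set $I\subset\Gamma$ with $\|x^0-x^0_I\|<\ve$ and
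$k:=|I|\ge l_0$, where $l_0$ is given by Lemma \ref{growth}. Let
$Z=\{z\in\C^I:\|z-x^0_I\|<\delta\}$. For a finite set $S\subset\Gamma\setminus I$, with $|S|=n$,
define
$$
\Phi_S(z,y)=\sum_{J\subset S}(-1)^{|J|}f(z+y_{S\setminus J})
\qquad(z\in Z,\ y\in\C^S,\ \|y\|<3\delta).
$$
All the arguments of $f$ lie in $B(x^0,5\delta)\subset G$, so $\Phi_S$ is holomorphic. If
$\|y\|\le2\delta$, they lie in $B(x^0,4\delta)$, where $d\ge\delta$ and the norm is at most $R$.
By Lemma \ref{growth},
\begin{equation}\label{Phi}
|\Phi_S(z,y)|\le2^nL^{D_{n+k}}\qquad(z\in Z,\ \|y\|\le2\delta).
\end{equation}

Suppose that $n\ge1$, and expand $\Phi_S(z,y)=\sum_m\phi_m(z)y^m$, where $m=(m_\ga)_{\ga\in S}$
runs over the multi-indices. We claim that $\phi_m\not\equiv0$ implies
\begin{equation}\label{orders}
m_\ga\ge p\quad(\ga\in S)\qquad\hbox{and}\qquad\sum_{\ga\in S}m_\ga>D_n-n.
\end{equation}
To see this, let $F=I\cup S$ and fix $z^0\in Z$. The points $x=z+y$ close to $z^0$ belong to the
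set $O_S\subset G_F$. So \eqref{incl}, with $T=S$, gives
$$
\Phi_S(z,y)=\sum_{S\subset A\subset F}c_A(x)\rho_A(x_A)
$$
near $z^0$. In each monomial that defines $W_A$, the exponents of the variables in $S$, listed in
increasing order, are at least $p,2p,\dots,np$. Hence $W_A(x_A)=O(W_S(y))$ near $z^0$. Also,
$r_A(x_A)\ge r_F(x)$ wherever $c_A(x)\ne0$, and $r_F$ is bounded away from $0$ near $z^0$. By
Lemma \ref{construction}(b), the function $\Phi_S(z,y)/W_S(y)$ is therefore square integrable near
$(z^0,0)$. Since $W_S$ depends only on the moduli of the variables, Parseval's identity shows that
$y^m/W_S(y)$ is square integrable near $0\in\C^S$ whenever $\phi_m\not\equiv0$. On the unit
polydisc $W_S(y)\le|y_\ga|^p$, which gives the first part of \eqref{orders}. The second part
follows because $W_S$ is homogeneous of degree $D_n$ and $\C^S$ has real dimension $2n$.

By \eqref{orders}, we can write
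$$
\Phi_S(z,y)=\Psi_S(z,y)\prod_{\ga\in S}y_\ga^{\,p},
$$
where $\Psi_S(z,\cdot)$ is holomorphic for $\|y\|<3\delta$ and vanishes at $0$ to order at least
$\nu_n=\max\{0,D_n-(p+1)n\}$. If $\|y\|\le\delta$, the closed polydisc with center $0$ and radii
$|y_\ga|+\delta/n$ lies in the closed ball of radius $2\delta$. The maximum principle on this
polydisc and \eqref{Phi} give $|\Psi_S(z,y)|\le2^n(n/\delta)^{pn}L^{D_{n+k}}$. By the Schwarz
lemma on complex lines through the origin,
$$
|\Psi_S(z,y)|\le2^n(n/\delta)^{pn}L^{D_{n+k}}(2L)^{-\nu_n}\qquad(z\in Z,\ \|y\|<\ve).
$$
Now $k$ is fixed, so $D_{n+k}-D_n=O(n)$, and the right-hand side is $2^{-D_n}e^{O(n\log n)}$ as
$n\to\infty$. In particular it is bounded in $n$. Taking into account \eqref{Phi} for
$S=\emptyset$, we obtain a constant $M$, independent of $S$, such that
$$
|\Phi_S(z,y)|\le M\prod_{\ga\in S}|y_\ga|^p\qquad(z\in Z,\ y\in\C^S,\ \|y\|<\ve).
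$$

The set $U=\{x\in E:\ x_I\in Z,\ \|x-x_I\|<\ve\}$ is an open neighborhood of $x^0$ in $G$. For
$x\in U$, summing over all finite sets $S\subset\Gamma\setminus I$, we get
$$
\sum_S|\Phi_S(x_I,x_S)|\le M\prod_{\ga\notin I}(1+|x_\ga|^p)
\le M\exp\Big(\sum_{\ga\notin I}|x_\ga|^p\Big).
$$
The last expression is bounded on $U$ because $E\subset\ell_p(\Gamma)$. Thus
$\sum_S\Phi_S(x_I,x_S)$ is the pointwise limit of a uniformly bounded net of holomorphic functions
on $U$, and hence is holomorphic. If $x$ is finitely supported, only the subsets $S$ of its
support contribute, and M\"obius inversion shows that the sum is $f(x)$. This completes the proof.
\end{proof}

Every infinite dimensional Hilbert space is isometric to some $\ell_2(\Gamma)$. So Theorem
\ref{main}, \eqref{chain} and the classical finite dimensional theorem give the following.

\begin{corollary}\label{hilbert}
Let $G$ be a domain in a complex Hilbert space, or in $\ell_p(\Gamma)$ with $\Gamma$ arbitrary and
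$1\le p<\infty$. The following are equivalent: $G$ is a domain of existence; $G$ is a domain of
holomorphy; $G$ is holomorphically convex; $G$ is pseudoconvex.
\end{corollary}

The inclusion $E\subset\ell_p(\Gamma)$ was used only in the last paragraph of the proof. We now
show that it is necessary when $\Gamma$ is uncountable. The obstruction is the one that Josefson
\cite{Jos} exploited in $c_0(\Gamma)$, namely that holomorphic functions depend on only countably
many coordinates.

\begin{theorem}\label{dichotomy}
Let $E$ be a complex Banach space with an uncountable symmetric basis or, more generally, with an
uncountable democratic unconditional basis $(e_\ga)_{\ga\in\Gamma}$. The following are equivalent.
\begin{enumerate}
\item[\rm (a)] $E\subset\ell_p(\Gamma)$ for some $p<\infty$.
\item[\rm (b)] Every pseudoconvex domain in $E$ is a domain of existence.
\item[\rm (c)] Every pseudoconvex domain in $E$ is a domain of holomorphy.
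\item[\rm (d)] Every domain of holomorphy in $E$ is a domain of existence.
\item[\rm (e)] Some bounded domain in $E$ is a domain of existence.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} says that (a) implies (b), and (b) implies (c) and (d) by \eqref{chain}. The
unit ball is convex, hence a domain of holomorphy, so (d) implies (e). From now on we assume that
(a) fails, and we prove that (e) and (c) fail.

Let $P$ be a continuous homogeneous polynomial of degree $n\ge1$. Suppose that infinitely many
monomials in the coordinates have, in $P$, coefficients of modulus at least $\eta>0$. Any $l$ of
these monomials involve at most $nl$ coordinates. Parseval's identity on the corresponding torus
gives
$$
l\eta^2\le\|P\|^2\la_{nl}^{2n}\le\|P\|^2(n\la_l)^{2n}.
$$
Then $\la_l\ge c\,l^{1/(2n)}$ for some $c>0$ and all $l$, and \eqref{lambda} yields
$E\subset\ell_{2n+1}(\Gamma)$, contrary to our assumption. So $P$ has only countably many nonzero
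coefficients. As the finitely supported vectors are dense, $P$ depends on countably many
coordinates. Apply this to the Taylor polynomials, at one point, of a holomorphic function $g$ on
a domain. By the identity principle,
\begin{equation}\label{countable}
\partial g/\partial x_\ga\equiv0\quad\hbox{for all but countably many }\ga\in\Gamma.
\end{equation}

If $G$ is bounded, $g\in H(G)$ and $\partial g/\partial x_\ga\equiv0$, then $g$ extends along the
admissible pair $(B+\C e_\ga,B)$ for any open ball $B\subset G$. Hence (e) fails.

To disprove (c), single out two of the coordinates and call them $z_1,z_2$. Split the remaining
indices into two uncountable sets $\Gamma_1,\Gamma_2$, and let
$U=\{x\in E:|z_1|<1/4,\ |z_2|<1/4\}$. For $|z|<1/4$ and $t\in\C$, define
$$
v(z,t)=\begin{cases}\log^+|t(1-zt)|&\hbox{if }|t|\le2,\\
\log|t(1-zt)|&\hbox{if }|t|>2.\end{cases}
$$
Since $|t(1-zt)|>1$ when $|t|=2$, the function $v$ is plurisubharmonic. It vanishes for
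$|t|\le1/2$, and $v(0,t)\ge0$ for all $t$. The sum
$$
\psi(x)=\sum_{\ga\in\Gamma_1}v(z_1,x_\ga)+\sum_{\ga\in\Gamma_2}v(z_2,x_\ga)
$$
is locally finite, so $\psi$ is plurisubharmonic on $U$. The open set $\{x\in U:\psi(x)<0\}$ is
therefore pseudoconvex, and it does not meet $\{z_1=z_2=0\}$. It contains the hypersurfaces
$$
X_\ga=\{x\in U:\ z_ix_\ga=1\}\qquad(\ga\in\Gamma_i,\ i=1,2),
$$
on which $\psi=-\infty$. These are connected and any two of them intersect, so they all lie in one
component $G$ of $\{\psi<0\}$. Then $G$ is a pseudoconvex domain and $G\subsetneq U$.

We show that every $g\in H(G)$ extends to $U$. By \eqref{countable}, there are
$\ga_i\in\Gamma_i$ with $\partial g/\partial x_{\ga_i}\equiv0$, $i=1,2$. For $x\in U$ with
$z_i\ne0$, let $\pi_i(x)\in X_{\ga_i}$ be the point obtained by replacing $x_{\ga_i}$ with
$1/z_i$. The set $X_{\ga_1}$ is invariant under translations by $\C e_{\ga_2}$, and vice versa.
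Hence
$$
g(\pi_1(x))=g(\pi_1(\pi_2(x)))=g(\pi_2(x))\qquad(z_1z_2\ne0).
$$
So $g\circ\pi_1$ and $g\circ\pi_2$ define a holomorphic function on $U\setminus\{z_1=z_2=0\}$. It
extends to some $\widetilde g\in H(U)$, by the Cauchy integral in $z_1$ over $|z_1|=1/5$.

Finally, take $\ga_0\in\Gamma_1\setminus\{\ga_1\}$ and $x^0\in X_{\ga_0}$. The segment from $x^0$
to $\pi_1(x^0)$ lies in $X_{\ga_0}\subset G$. For $x$ near $x^0$, the segment from $x$ to
$\pi_1(x)$ then lies in $G$ as well, and so $g(x)=g(\pi_1(x))=\widetilde g(x)$. By the identity
principle $\widetilde g=g$ on $G$. Thus $G$ is not a domain of holomorphy.
\end{proof}

\begin{remark}
Reflexivity does not decide between the two cases. The Levi problem has a positive solution in
$\ell_1(\Gamma)$. On the other hand, for uncountable $\Gamma$, the Lorentz space on $\Gamma$ with
norm $(\sum_j(x_j^*)^2/j)^{1/2}$ is reflexive, and $\la_l$ grows like $\sqrt{\log l}$. This space
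lies in no $\ell_p(\Gamma)$ with $p<\infty$, so all five statements of Theorem \ref{dichotomy}
fail in it.
\end{remark}

We end by returning to the linear structure of $H_e(G)$. The next result answers, for the spaces
considered here, the nonseparable counterpart of the question raised in \cite{Ber}. No condition
on the shape of the domain is needed beyond pseudoconvexity.

\begin{theorem}\label{algebra}
Let $E$ satisfy the equivalent conditions of Theorem \ref{dichotomy}, and let $G\subset E$ be a
pseudoconvex domain. Then $H_e(G)$ is densely strongly $2^{|\Gamma|}$-algebrable and maximal
dense-lineable in $H(G)$.
\end{theorem}

\begin{proof}
Put $\kappa=2^{|\Gamma|}$. Since $G$ has a dense subset of cardinality $|\Gamma|$, there are at
most $\kappa$ holomorphic functions on $G$ and at most $\kappa$ compact subsets of $G$. Thus
$\dim H(G)\le\kappa$, and it suffices to prove the first assertion. Moreover, the topology of
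$H(G)$ has a base $(U_\beta)_{0<\beta<\kappa}$ of nonempty open sets, with repetitions allowed.

Let $\mathcal P$ be the ring of continuous polynomials on $E$, and let $\mathbb K$ be its field of
fractions. We need two facts about $\mathcal P$.

First, it contains $\kappa$ algebraically independent elements $Q_\alpha$. Indeed, there is an
independent family $(S_\alpha)_{\alpha<\kappa}$ of subsets of $\Gamma$ \cite[Chapter 7]{Jech}; in
particular, no member is covered by finitely many others. Take an integer $p$ with
$E\subset\ell_p(\Gamma)$, and put $Q_\alpha(x)=\sum_{\ga\in S_\alpha}x_\ga^p$. Any finitely many of
these polynomials restrict, on a suitable coordinate subspace, to $p$-th powers of distinct
variables.

Second, for each $a\in\mathcal Q$ the $\mathcal P$-module $H(G)/\mathcal B_a$ is torsion-free, and
therefore embeds in a vector space over $\mathbb K$. To check this, let $Q\in\mathcal P$ be
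nonzero, of degree $n$, and choose a unit vector $v$ at which its homogeneous part of degree $n$
takes a value $c\ne0$. Then $\zeta\mapsto Q(x+\zeta v)$ has leading coefficient $c$ for every $x$.
By Jensen's formula and the subharmonicity of $\log|g|$ on complex lines,
$$
|c|\,\eta^n|g(x)|\le\max_{|\zeta|=\eta}|(Qg)(x+\zeta v)|\qquad(g\in H(G),\ 0<\eta<d(x)).
$$
So $Qg\in\mathcal B_a$ implies $g\in\mathcal B_a$.

Let $g_0=f$ be the function of Theorem \ref{main}. By transfinite induction we choose
$g_\beta\in U_\beta$, $0<\beta<\kappa$, preserving the following property:
\begin{itemize}
\item[$(*)$] no nonconstant polynomial in finitely many of the chosen functions belongs to any
$\mathcal B_a$, $a\in\mathcal Q$.
\end{itemize}
It holds for $g_0$ alone. At stage $\beta$, fix $g\in U_\beta$, and for each $\alpha<\kappa$ choose
$\ve_\alpha>0$ with $h_\alpha:=g+\ve_\alpha Q_\alpha f\in U_\beta$. Consider a triple $(a,Y,n)$,
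where $a\in\mathcal Q$, $n\ge1$, and $Y$ is the span of finitely many monomials (the constant $1$
is allowed) in the functions already chosen. Call $\alpha$ {\it bad} for this triple if
$$
\sum_{k=0}^nu_kh_\alpha^k\in\mathcal B_a\qquad
\hbox{for some }u_0,\dots,u_n\in Y\hbox{ with }u_n\ne0.
$$

We claim that only finitely many $\alpha$ are bad. Let $Y'$ be the finite dimensional complex
space spanned by the functions $ug^if^k$, with $u\in Y$ and $0\le i,k\le n$. Fix a basis of the
$\mathbb K$-span of the image of $Y'$ in $H(G)/\mathcal B_a$. In this basis, the coordinates of
all elements of that image lie in a subfield $\mathbb K_0\subset\mathbb K$ that is finitely
generated over $\C$. All but finitely many $Q_\alpha$ are transcendental over $\mathbb K_0$.
Suppose that such an $\alpha$ is bad. Expanding the powers of $h_\alpha$, we obtain
$$
\sum_{k=0}^n(\ve_\alpha Q_\alpha)^ky_k\in\mathcal B_a,\qquad y_k\in Y',\quad y_n=u_nf^n.
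$$
Taking coordinates and using the transcendence of $Q_\alpha$, we conclude that
$u_nf^n\in\mathcal B_a$. This contradicts $(*)$, and the claim follows.

There are at most $\max\{|\Gamma|,|\beta|\}<\kappa$ triples. So some $\alpha$ is bad for none of
them, and the choice $g_\beta=h_\alpha$ preserves $(*)$. At the end of the induction, the
functions $g_\beta$ form a dense set, and by $(*)$ they are algebraically independent. By $(*)$
and Lemma \ref{criterion}, every nonzero polynomial in them without constant term belongs to
$H_e(G)$.
\end{proof}

\noindent{\bf Question.} Can democracy be dropped from Theorem \ref{main}? Does the Levi problem
have a positive solution in the nonseparable spaces $L_p(\nu)$, $1\le p<\infty$, for arbitrary
measures $\nu$?

\end{document}
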